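\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\init}{\mathrm{in}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1\vert\kern-0.25ex\vert\kern-0.25ex\vert}}

\title{A short proof of Gevrey 2 well-posedness \\ for the Prandtl equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dietert and G\'erard-Varet proved that the two-dimensional Prandtl equation is locally well-posed for data of Gevrey class $2$ in the tangential variable, whatever their shape. We give a short, self-contained proof of this theorem, in the same weighted spaces, for a general outer flow and with an arbitrarily small loss of radius. The linearized problem is solved with one scalar energy inequality and one heat kernel bound, and the nonlinear problem by Newton's method. The argument needs only one normal derivative of the data, and no compatibility condition beyond no-slip.
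\end{abstract}

\section{Introduction}

This paper concerns the Prandtl system in $\T\times\R_+$,
\begin{equation}\label{eq:prandtl}
\begin{gathered}
\pa_t U+U\pa_x U+V\pa_y U-\pa_y^2U=P,\qquad \pa_xU+\pa_yV=0,\\
U|_{y=0}=V|_{y=0}=0,\qquad \lim_{y\to+\infty}U=U^E,\qquad U|_{t=0}=U_\init .
\end{gathered}
\end{equation}
The outer flow $U^E(t,x)$ is given, and $P=\pa_tU^E+U^E\pa_xU^E$. The system models the thin layer in which a slightly viscous fluid passes from rest, on a wall, to the velocity of an inviscid flow. Its mathematical difficulty lies in the term $V\pa_yU$: the normal velocity $V=-\int_0^y\pa_xU$ costs a derivative in $x$, which diffusion in $y$ does not restore.

For data that are monotone in $y$, local solutions of finite regularity were obtained by Oleinik \cite{OS}, and later by energy methods in \cite{AWXY,MW}. Without monotonicity, the problem was first solved for analytic data \cite{SC,LCS,KV}. G\'erard-Varet and Dormy \cite{GD} showed that, for the linearization at a shear flow with a non-degenerate critical point, the frequency $k$ can grow at a rate of order $\sqrt{k}$. This singles out the Gevrey class $2$. Under assumptions on the critical points, well-posedness was proved in class $7/4$ in \cite{GM} and in class $2$ in \cite{LY}. Dietert and G\'erard-Varet \cite{DG} then reached class $2$ with no such assumption.

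The proof in \cite{DG} attaches to each derivative $\pa_x^jU$ an auxiliary unknown and a test function that solves a backward equation. It goes on with sharp estimates of six families of commutators, a Sobolev estimate of order six, and a regularization of the nonlinear problem. Li, Masmoudi and Yang \cite{LMY} found a more direct cancellation, which simplifies the argument and also works in three dimensions. Their proof is written for $U^E=0$, uses five normal derivatives, and yields a solution with some smaller radius. Paradifferential versions of these two methods appear in \cite{WWZ} and \cite{WZ} respectively, again with zero outer velocity.

All these works close an a priori estimate on the nonlinear equation, so that every tangential derivative has to be accounted for. Our point is that this can be avoided. We use the cancellation of \cite{LMY} on the \emph{linearized} equation only, and give away a fixed number of $x$-derivatives whenever it is convenient. Newton's method absorbs the loss. This proves the full theorem of \cite{DG}, including the construction of the solution and its uniqueness.

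\section{Result}

We work with the norms of \cite{DG}. Given parameters $m$ and $\alpha$, set
\[
Y=1+y,\qquad \rho_j(y)=Y^{2m}\prod_{k=1}^j\Big(1+\frac{y}{k^\alpha}\Big)^{-2}.
\]
For $\tau>0$, $r\in\R$ and $h=h(x,y)$, let
\[
\|h\|_{2,\tau,r}^2=\sum_{j\ge0}\Big(\frac{\tau^{j+1}(j+1)^r}{(j!)^2}\Big)^2\int_{\T\times\R_+}|\pa_x^jh|^2\rho_j\dd x\dd y .
\]
For $h=h(x)$, the norm $|h|_{2,\tau,r}$ is defined by the same sum, with $\|\pa_x^jh\|_{L^2(\T)}^2$ in place of the integral.

\begin{thm}\label{thm:main}
Let $m\ge3$, $\frac12\le\alpha\le1$, $0<\tau_1<\tau_0$, $r\in\R$ and $T_0>0$. Assume that $U_\init|_{y=0}=0$ and that
\[
\sup_{[0,T_0]}\big(|U^E|_{2,\tau_0,r}+|\pa_tU^E|_{2,\tau_0,r}\big)
+\big\|U_\init-U^E|_{t=0}\big\|_{2,\tau_0,r}+\|Y\pa_yU_\init\|_{2,\tau_0,r}<\infty .
\]
Then, for some $T\in(0,T_0]$, system \eqref{eq:prandtl} has exactly one solution on $[0,T]$ such that
\begin{equation}\label{eq:class}
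\sup_{[0,T]}\|U-U^E\|^2_{2,\tau_1,r}+\sup_{[0,T]}\|Y\pa_yU\|^2_{2,\tau_1,r}
+\int_0^T\|Y\pa_y^2U\|^2_{2,\tau_1,r}\dd t<\infty .
\end{equation}
\end{thm}

The equation is meant in the sense of distributions. Together with \eqref{eq:class}, it gives $\pa_t\pa_x^jU\in L^2_{\rm loc}$ for all $j$. Hence $\pa_x^jU$ and $\pa_x^j\pa_yU$ are continuous in time with values in $L^2_{\rm loc}$.

\medskip
\noindent\textbf{Remarks.}
\begin{itemize}
\item Theorem \ref{thm:main} contains \cite[Theorem 1]{DG}. That theorem has the same conclusion for some $m$ and $\alpha$, and its proof takes $m\ge8$ and $\frac12\le\alpha\le1$.
\item Three hypotheses of \cite{DG} are not needed here: the bound $Y^{m+6}\pa_yU_\init\in H^6$, the Sobolev bounds on three time derivatives of $P$, and the higher compatibility conditions.
\item We use no earlier result on the Prandtl equation. From the theory of parabolic equations we use three textbook facts about the heat equation on a half-line. They are the variational solvability of systems with bounded lower order coefficients, the regularity $L^\infty_tH^1\cap L^2_tH^2$ for the Dirichlet problem with datum in $H^1_0$ and source in $L^2_tL^2$, and Duhamel's formula for the Neumann problem.
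\end{itemize}

\noindent\textbf{Outline of the strategy.}
From now on, the subscripts $t,x,y$ denote derivatives, and $\pa_y^{-1}h=\int_0^yh$. Put
\[
Q(w)=ww_x-(\pa_y^{-1}w_x)\,w_y,\qquad \cP(U)=U_t-U_{yy}+Q(U),
\]
so that the equation is $\cP(U)=P$. With any function $U$ that vanishes at $y=0$, solution or not, we associate
\[
V=-\pa_y^{-1}U_x,\qquad \omega=U_y,\qquad L=\pa_t+U\pa_x+V\pa_y-\pa_y^2,\qquad S=LU=\cP(U).
\]
Then $L\omega=S_y$, and
\begin{equation}\label{eq:taylor}
\cP(U+w)=\cP(U)+\cL_Uw+Q(w),\qquad \cL_Uw:=(L+U_x)w-\omega\,\pa_y^{-1}w_x .
\end{equation}
To solve $\cL_Uw=F$, we look for $w$ in the form
\[
w=\lambda+\omega f,\qquad f=\pa_y^{-1}g .
\]
The term $\omega f$ is the first order change of $U$ under a vertical shift $f$. The product rule gives
\begin{align}
\cL_Uw&=(L+U_x)\lambda-2\omega_yg+(S_y+U_x\omega)f+\omega\,\big(Lf-\pa_y^{-1}w_x\big),\label{eq:id1}\\
\pa_y\big(Lf-\pa_y^{-1}w_x\big)&=(L-U_x)g-\lambda_x-\omega_xf .\label{eq:id2}
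\end{align}
It is therefore enough to solve
\begin{equation}\label{eq:system}
\left\{
\begin{aligned}
(L+U_x)\lambda&=F+2\omega_yg-(S_y+U_x\omega)f,&\quad \lambda|_{y=0}&=0,&\quad\lambda|_{t=0}&=w_\init,\\
(L-U_x)g&=\lambda_x+\omega_xf,& g_y|_{y=0}&=0,& g|_{t=0}&=0 .
\end{aligned}
\right.
\end{equation}
The loop $g\to\lambda\to g$ contains one derivative $\pa_x$ and two inversions of $L\pm U_x$. In Gevrey class $2$, the derivative costs a factor $(j+1)^2$ in the $j$-th term of the norm. If the radius decays at rate $\beta$, each inversion gains a factor $\beta(j+1)$. So the loop should be a contraction for large $\beta$.

When $U$ is a solution and $w=U_x$, the pair $(\lambda,g)$ is the pair $(\lambda,\mathcal U)$ of \cite{LMY}, which itself builds on the auxiliary unknown of \cite{DG}. A related $2\times2$ system is used for shear flows in \cite{DK}. Letting the decay of the radius depend on the solution is an idea of Chemin \cite{Ch}. Newton's method with shrinking radii is classical \cite{Mo,Ni}, and a Nash--Moser scheme was applied to the monotone Prandtl equation in \cite{AWXY}. What we add is the reduction of the whole theorem to the linear system \eqref{eq:system}, together with a calculus for the weights $\rho_j$ that works at each fixed $y$ and never splits a Leibniz sum into high and low parts.

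Section \ref{sec:prelim} sets up this calculus. Section \ref{sec:linear} solves the linearized equation, Section \ref{sec:nonlinear} bounds $Q$, and Section \ref{sec:final} proves Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Fix $m,\alpha,\tau_0,\tau_1$ as in the theorem. All radii $\tau$ lie in $[\tau_1/4,\tau_0]$. The constants in $\lesssim$ may depend on these parameters and on the indices of the norms, but not on $\tau$. Let
\[
W_j(y)=\frac{\tau^{j+1}}{(j!)^2}\prod_{k=1}^j\Big(1+\frac y{k^\alpha}\Big)^{-1}
=\frac{\tau^{j+1}}{j!\,\nu_1\cdots\nu_j},\qquad \nu_k=k+k^{1-\alpha}y .
\]
Since $\frac12\le\alpha\le1$, the sequence $\nu_k$ increases, $Y\le\nu_k\le kY$, and $k^\alpha\ge\sqrt k$. These three facts give, in this order,
\begin{gather}
\binom jpW_j\le\tau^{-1}W_pW_{j-p},\label{eq:W1}\\
(j+1)YW_{j+1}\le\tau W_j\le(j+1)^2YW_{j+1},\label{eq:W2}\\
0\le-\frac{\pa_yW_j}{W_j}=\sum_{k=1}^j\frac1{k^\alpha+y}\le\min\Big(2\sqrt j,\frac jY\Big).\label{eq:W3}
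\end{gather}
For $h=h(x,y)$ and $s\in\R$, we define two \emph{functions of $y$},
\[
\an h_s=\Big(\sum_{j\ge0}(j+1)^{2s}W_j^2\,\|\pa_x^jh\|_{L^2(\T)}^2\Big)^{1/2},\qquad
[h]_s=\sum_{j\ge0}(j+1)^sW_j\,\|\pa_x^jh\|_{L^\infty(\T)},
\]
and the norm $\|h\|_s=\|\an h_s\|_{L^2(\R_+)}$. All three increase with $s$ and with $\tau$. Note that $\|h\|_{2,\tau,r}=\|Y^mh\|_r$. If $h=h(x)$, then $\an h_r\le\an h_r|_{y=0}=|h|_{2,\tau,r}$.

\begin{lemma}\label{lem:calc}
Let $s\ge0$.
\begin{enumerate}
\item[(a)] $\an{ah}_s\lesssim[a]_s\an h_s$ and $[ah]_s\lesssim[a]_s[h]_s$.
\item[(b)] $\an{h_x}_s\lesssim Y\an h_{s+2}$, \ $[h_x]_s\lesssim Y[h]_{s+2}$, \ and $\an h_s\lesssim[h]_s\lesssim Y\an h_{s+3}$.
\item[(c)] $\an{\pa_y^{-1}h}_s\le\pa_y^{-1}\an h_s$, \ $[\pa_y^{-1}h]_s\le\pa_y^{-1}[h]_s$, \ and $\sup_y\,[\pa_y^{-1}\pa_x^kh]_s\lesssim\|Y^{k+2}h\|_{s+2k+3}$.
\item[(d)] $\sup_yY^2[h]_s\lesssim\|Y^3h\|_{s+4}+\|Y^3h_y\|_{s+4}$.
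\item[(e)] For $r\in\R$, $p\ge0$ and $\delta>0$, the value of $\an h_{r+p}$ at radius $\ee^{-\delta}\tau$ is $\lesssim\delta^{-p}$ times the value of $\an h_r$ at radius $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Use the Leibniz formula, \eqref{eq:W1}, the inequality $j+1\le(p+1)(j-p+1)$, and Young's inequality for sequences.

(b) The first two bounds follow from \eqref{eq:W2}, and $\an h_s\lesssim[h]_s$ is clear. The embedding $H^1(\T)\subset L^\infty(\T)$ and Cauchy--Schwarz in $j$ give $[h]_s\lesssim\an h_{s+1}+\an{h_x}_{s+1}\lesssim Y\an h_{s+3}$.

(c) The first two bounds are Minkowski's inequality, because $W_j$ is non-increasing in $y$. For the third, $[\pa_x^kh]_s\lesssim Y^{-1}\an{Y^{k+2}h}_{s+2k+3}$ by (b), and $Y^{-1}\in L^2(\R_+)$.

(d) Let $a=Y^3h$. The map $y\mapsto((j+1)^{s+3}W_j\pa_x^ja)_j\in\ell^2(L^2(\T))$ has norm $\an a_{s+3}\gtrsim Y^2[h]_s$. By \eqref{eq:W3}, its derivative has norm at most $\an{a_y}_{s+3}+2\an a_{s+4}$. Now use $H^1(\R_+)\subset L^\infty(\R_+)$.

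(e) One has $(j+1)^p\ee^{-\delta(j+1)}\lesssim\delta^{-p}$.
\end{proof}

For functions of time, we take $0<T\le1$ and a continuous radius $\tau(t)$ on $[0,T]$. Norms at time $t$ are computed at radius $\tau(t)$. The norm corresponding to \eqref{eq:class} is
\[
E_s(w)=\sup_{[0,T]}\big(\|Y^mw\|_s+\|Y^{m+1}w_y\|_s\big)+\Big(\int_0^T\|Y^{m+1}w_{yy}\|_s^2\dd t\Big)^{1/2}.
\]

\section{Linear estimates}\label{sec:linear}

Let $U$ vanish at $y=0$, and let $V,\omega,L,S$ be associated with it as above. Given $K\ge1$ and a function $b(t)\ge0$, we say that $U$ is \emph{$(K,b)$-controlled} if, on $[0,T]$,
\begin{equation}\label{eq:H}
\begin{gathered}
\|Y^{m+1}\omega\|_{15}\le K,\qquad [S]_7\big|_{y=0}\le K,\\
\|Y^{m+1}\omega_y\|_{15}+\|Y^{m+1}S_y\|_{15}\le b(t),\qquad\|b\|_{L^2(0,T)}\le K .
\end{gathered}
\end{equation}
This property persists when the radius is decreased. The rate at which the radius must decay is measured by
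\[
b^*(t)=t^{-3/4}+b(t)+\int_0^t(t-t')^{-3/4}b(t')\dd t' .
\]
This function increases with $b$. Since $T\le1$, it satisfies
\begin{equation}\label{eq:bstar}
b^*\ge1+b,\qquad\int_0^Tb^*\dd t\le4T^{1/4}+5KT^{1/2}\le9KT^{1/4}.
\end{equation}
The goal of this section is the following statement.

\begin{proposition}\label{prop:linear}
For each $K\ge1$ there is a constant $\cC=\cC(K)\ge1$, independent of $T$ and $b$, with the following property. Suppose that $U$ is $(K,b)$-controlled at a radius
\[
\tau(t)=\tau(0)\exp\Big(-\int_0^t\beta\Big),\qquad\beta\in L^1(0,T),\qquad\beta\ge\cC b^* .
\]
\begin{enumerate}
\item[(i)] Let $w_\init|_{y=0}=0$ and
\[
I:=\|Y^mw_\init\|_6+\|Y^{m+1}\pa_yw_\init\|_6+\Big(\int_0^T\|Y^{m+1}F\|_6^2\dd t\Big)^{1/2}<\infty .
\]
Then the problem $\cL_Uw=F$, $w|_{y=0}=0$, $w|_{t=0}=w_\init$ has a solution with $E_0(w)\le\cC I$.
\item[(ii)] If $F=0$ and $w_\init=0$, the only solution with $E_{15}(w)<\infty$ is $w=0$.
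\end{enumerate}
\end{proposition}

We keep these hypotheses throughout the section and take $\cC$ large. The constants in $\lesssim$ may now depend on $K$, but not on $T$, $b$, $\beta$ or $\cC$. Since $U=\pa_y^{-1}\omega$ and $m\ge3$, Lemma \ref{lem:calc}(c) bounds $[\pa_x^kU]_7$ for $k\le2$. Using (c) once more, and then (d), we get
\begin{equation}\label{eq:coef}
[U]_7+[U_x]_7\lesssim1,\qquad[V]_7+[V_x]_7\lesssim Y,\qquad Y^2[\omega]_7\lesssim1+b .
\end{equation}

\subsection{Estimate for the transport-diffusion equation}

For $\kappa\in\{-1,0,1\}$, consider
\begin{equation}\label{eq:scalar}
(L+\kappa U_x)h=F+G_y,\qquad h|_{t=0}=h_\init,
\end{equation}
with one of the boundary conditions
\[
\text{(D)}\quad h|_{y=0}=0,\qquad\qquad\text{(N)}\quad(h_y+G)|_{y=0}=0 .
\]
We use the variational formulation: $-h_{yy}-G_y$ acts on a test function $\varphi$ as $\int(h_y+G)\varphi_y$, and $\varphi$ is required to vanish at $y=0$ only in case (D). We call $h$ \emph{tempered} if, for every $j$, there is $k$ such that $Y^{-k}\pa_x^jh\in L^\infty_tL^2_{x,y}$ and $Y^{-k}\pa_x^jh_y\in L^2_{t,x,y}$. This holds as soon as one of the norms
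\[
\tn h_{\mu,s}^2=\sup_{[0,T]}\|Y^\mu h\|_s^2+\int_0^T\Big(\beta\|Y^\mu h\|_{s+1/2}^2+\|Y^\mu h_y\|_s^2\Big)\dd t
\]
is finite. The next lemma is the only energy estimate of the paper.

\begin{lemma}\label{lem:scalar}
Let $-1\le\mu\le m+1$ and $0\le s\le7$. Whenever the right-hand side below is finite, problem \eqref{eq:scalar} with (D) or (N) has a unique tempered solution, and
\[
\tn h_{\mu,s}^2\lesssim\|Y^\mu h_\init\|_s^2+\int_0^T\Big(\beta^{-1}\|Y^\mu F\|_{s-1/2}^2+\|Y^\mu G\|_s^2\Big)\dd t .
\]
\end{lemma}

\begin{proof}
We first derive the estimate, and justify it afterwards. By \eqref{eq:W3}, the weight $\varpi_j=(j+1)^{2s}Y^{2\mu}W_j^2$ satisfies
\[
\pa_t\varpi_j=-2\beta(j+1)\varpi_j,\qquad|\pa_y\varpi_j|\lesssim\sqrt{j+1}\,\varpi_j,\qquad Y|\pa_y\varpi_j|\lesssim(j+1)\varpi_j .
\]
Apply $\pa_x^j$ to \eqref{eq:scalar} and test against $\varpi_j\pa_x^jh$. Since $U_x$, $V_y$ and $V/Y$ are bounded, the transport of $\pa_x^jh$ contributes at most
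\[
\frac12\int\big|U_x\varpi_j+\pa_y(V\varpi_j)\big|\,|\pa_x^jh|^2\lesssim(j+1)\int\varpi_j|\pa_x^jh|^2 .
\]
The diffusion and $G$ contribute
\[
\int\pa_x^j(h_y+G)\,\pa_y(\varpi_j\pa_x^jh)\ge\frac12\int\varpi_j|\pa_x^jh_y|^2-C\int\varpi_j\big(|\pa_x^jG|^2+(j+1)|\pa_x^jh|^2\big).
\]
The term $\kappa U_xh$ is bounded by Lemma \ref{lem:calc}(a). There remains the commutator
\[
R_j=\pa_x^jLh-L\pa_x^jh=\sum_{p=0}^{j-1}\binom j{p+1}\big(\pa_x^pU_x\;\pa_x^{j-p}h+\pa_x^pV_x\;\pa_x^{j-1-p}h_y\big).
\]
The binomial coefficient is at most $(j-p)\binom jp$, and also at most $j\binom{j-1}p$. So \eqref{eq:W1} and \eqref{eq:W2} give
\[
\binom j{p+1}W_j\lesssim\sqrt{j+1}\sqrt{j-p+1}\;W_pW_{j-p},\qquad
\binom j{p+1}W_j\lesssim Y^{-1}W_pW_{j-1-p} .
\]
Use the first bound for the terms with $U_x$ and the second for those with $V_x$. Young's inequality yields, at each $y$,
\[
\sum_j(j+1)^{2s}W_j^2\int_\T|R_j\,\pa_x^jh|\dd x\lesssim[U_x]_s\an h_{s+1/2}^2+Y^{-1}[V_x]_s\an{h_y}_s\an h_s .
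\]
Summing all contributions and using \eqref{eq:coef}, we find
\begin{multline*}
\frac12\frac{\mathrm d}{\mathrm dt}\|Y^\mu h\|_s^2+\beta\|Y^\mu h\|_{s+1/2}^2+\frac14\|Y^\mu h_y\|_s^2\\
\le C\|Y^\mu h\|_{s+1/2}^2+C\|Y^\mu G\|_s^2+\|Y^\mu F\|_{s-1/2}\|Y^\mu h\|_{s+1/2}.
\end{multline*}
As $\beta\ge\cC$, the estimate follows if $\cC\ge4C$.

To construct the solution, replace $V$ by the bounded function $V_N=V/(1+y/N)$, and project the problem onto the Fourier modes in $x$ of order at most $N$. This is a finite system of heat equations with bounded lower order coefficients. Since $Y^\mu F\in L^1_tL^2$ and $Y^\mu G\in L^2_tL^2$, it has a variational solution with $Y^\mu h\in C_tL^2\cap L^2_tH^1$. The computation above is rigorous for this solution, because the projection commutes with $\pa_x$ and $\varpi_j$, and all sums over $j$ converge. It is uniform in $N$, because $|V_N|+[\pa_xV_N]_7\lesssim Y$ and $|\pa_yV_N|\lesssim1$. A weak limit as $N\to\infty$ solves \eqref{eq:scalar} and obeys the estimate.

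Finally, the difference $h$ of two tempered solutions solves the homogeneous problem, which may be tested against $Y^{-2k}h$ for large $k$. The computation for $j=0$ gives $\frac{\mathrm d}{\mathrm dt}\|Y^{-k}h\|_{L^2}^2\le C_k\|Y^{-k}h\|_{L^2}^2$, so $h=0$.
\end{proof}

We shall differentiate Dirichlet problems in $y$ by the following rule. Suppose that $h$ is tempered, that $h$ and $h_\init$ vanish at $y=0$, and that each $x$-derivative of $G$ and of $\pa_yh_\init$ is square integrable against some negative power of $Y$. Then, with initial data $h_\init$ and $\pa_yh_\init$ respectively,
\begin{equation}\label{eq:diff}
Lh=G\quad\Longleftrightarrow\quad h_y\text{ is a tempered solution of }(L-U_x)h_y=-\omega h_x+G_y\text{ with (N)}.
\end{equation}
Indeed, if $Lh=G$ and $k$ is large, then $Y^{-k}\pa_x^jh$ solves the Dirichlet heat equation in $(t,y)$ with source in $L^2$ and datum in $L^2_xH^1_{0,y}$. Hence $h_y$ is tempered. Once this is known, the second equation tested against $\varphi$ is the first one tested against $-\varphi_y$, because $h$ and $Uh_x+Vh_y$ vanish at $y=0$. Every test function has the form $-\varphi_y$, which proves \eqref{eq:diff}. Note also that a summand of $G$ which vanishes at $y=0$ and is locally $H^1$ in $y$ can be dropped from (N), its derivative being treated as an ordinary source.

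\subsection{Pointwise control of the vorticity gradient}

The term $2\omega_yg$ in \eqref{eq:system} requires a bound on $\omega_y$ that is uniform in $y$. The heat kernel provides it.

\begin{lemma}\label{lem:heat}
For almost every $t$, one has $\sup_yY[\omega_y]_7\lesssim b^*(t)$.
\end{lemma}

\begin{proof}
By \eqref{eq:diff} with $h=U$, the vorticity solves
\[
\omega_t-\omega_{yy}=H:=S_y-U\omega_x-V\omega_y,\qquad\omega_y|_{y=0}=-S|_{y=0}.
\]
By \eqref{eq:H}, \eqref{eq:coef} and Lemma \ref{lem:calc}(a),(b), we have $\|Y[\omega]_7\|_{L^2_y}\lesssim1$ and
\[
\|Y[H]_7\|_{L^2_y}\lesssim\|Y^2S_y\|_{10}+\|Y^3\omega\|_{12}+\|Y^3\omega_y\|_{10}\lesssim1+b .
\]
Let $\Gamma_\theta(y,z)=(4\pi\theta)^{-1/2}\sum_\pm\ee^{-(y\pm z)^2/(4\theta)}$. With $x$ as a parameter, Duhamel's formula reads
\[
\omega(t,y)=\int_0^\infty\Gamma_t(y,z)\omega(0,z)\dd z
+\int_0^t\!\!\int_0^\infty\Gamma_{t-t'}(y,z)H(t',z)\dd z\dd t'
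+\int_0^t\Gamma_{t-t'}(y,0)S(t',0)\dd t' .
\]
Take $\cC\ge10$ and put $\theta=t-t'$. By \eqref{eq:W3} and the decay of the radius,
\[
\frac{(1+y)W_j(t,y)}{(1+z)W_j(t',z)}\le\exp\big((1+2\sqrt j)|y-z|-10(j+1)\theta\big)\le\ee^{(y-z)^2/(8\theta)},
\]
since $(1+2\sqrt j)^2\le5(j+1)$. The product of this ratio with $|\pa_y\Gamma_\theta(y,z)|$ is therefore bounded, for all $j$, by $\sum_\pm\Phi_\theta(y\pm z)$, where
\[
\Phi_\theta(\xi)=|\xi|\,\theta^{-3/2}\ee^{-\xi^2/(8\theta)},\qquad
\|\Phi_\theta\|_{L^2(\R)}\lesssim\theta^{-3/4},\qquad\int_0^\infty\Phi_\theta(\xi)\dd\theta\lesssim1 .
\]
Apply $(j+1)^7YW_j\pa_x^j\pa_y$ to Duhamel's formula, take the supremum in $x$, and sum over $j$. Cauchy--Schwarz in $z$ then gives
\[
Y[\omega_y]_7\lesssim t^{-3/4}+\int_0^t(t-t')^{-3/4}\big(1+b(t')\big)\dd t'+1\lesssim b^*(t).\qedhere
\]
\end{proof}

\subsection{Solution of the linearized equation}

\begin{proof}[Proof of Proposition \ref{prop:linear}]
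\emph{Step 1: the contraction.} Let $\mu\in\{0,m\}$. The value $m$ will serve for existence and the value $0$ for uniqueness. Given $g$ with $\tn g_{\mu-1,5}<\infty$, put $f=\pa_y^{-1}g$. Let $\lambda$ solve the first line of \eqref{eq:system}, and let $\tilde g$ solve
\[
(L-U_x)\tilde g=\lambda_x+\omega_xf,\qquad\tilde g_y|_{y=0}=0,\qquad\tilde g|_{t=0}=0 .
\]
We check that Lemma \ref{lem:scalar} applies to both problems. By Lemma \ref{lem:calc}(c) and Cauchy--Schwarz, $Y^\mu\an f_s\le Y^m\|Y^{\mu-1}g\|_s$ for both values of $\mu$. By Lemma \ref{lem:calc}(a),(b), it follows that
\begin{equation}\label{eq:af}
\|Y^\mu af\|_s\lesssim\|Y^{m+1}a\|_{s+3}\,\|Y^{\mu-1}g\|_s .
\end{equation}
Use this with $a=S_y$, $a=\omega$ and $a=\omega_x/Y$. Use Lemma \ref{lem:heat} for $\omega_yg$, and Lemma \ref{lem:calc}(b) for $\lambda_x$. This gives
\begin{align*}
\big\|Y^\mu\big(2\omega_yg-(S_y+U_x\omega)f\big)\big\|_{11/2}&\lesssim b^*\,\|Y^{\mu-1}g\|_{11/2},\\
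\big\|Y^{\mu-1}(\lambda_x+\omega_xf)\big\|_{9/2}&\lesssim\|Y^\mu\lambda\|_{13/2}+\|Y^{\mu-1}g\|_{11/2}.
\end{align*}
Now $\beta^{-1}\le\beta^{-1}(b^*)^2\le\cC^{-2}\beta$. So Lemma \ref{lem:scalar}, with $s=6$ for $\lambda$ and $s=5$ for $\tilde g$, yields
\[
\tn\lambda_{\mu,6}\lesssim I+\cC^{-1}\tn g_{\mu-1,5},\qquad
\tn{\tilde g}_{\mu-1,5}\lesssim\cC^{-1}\big(\tn\lambda_{\mu,6}+\tn g_{\mu-1,5}\big).
\]
For $\cC$ large, the affine map $g\mapsto\tilde g$ is a contraction. Hence \eqref{eq:system} has exactly one tempered solution with $\tn g_{\mu-1,5}<\infty$, and it satisfies
\begin{equation}\label{eq:lg}
\tn\lambda_{\mu,6}+\tn g_{\mu-1,5}\lesssim I .
\end{equation}

\emph{Step 2: proof of (i).} Take $\mu=m$ and set $w=\lambda+\omega f$. This function has the required initial and boundary values. It is tempered, by \eqref{eq:H}, \eqref{eq:coef} and the formula $(\omega f)_y=\omega_yf+\omega g$. By \eqref{eq:af} and \eqref{eq:lg},
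\[
\sup_{[0,T]}\|Y^mw\|_5\lesssim I .
\]
The equation for $g$ can be written $(L-U_x)g=-\omega f_x+w_x$, so \eqref{eq:diff} gives $Lf=\pa_y^{-1}w_x$. Identity \eqref{eq:id1} then shows that $\cL_Uw=F$. The product rule behind \eqref{eq:id1} is valid in the sense of distributions, since $\omega$ and $f$ are locally in $L^2_tH^1$ with time derivatives locally in $L^2_tH^{-1}$.

To bound the $y$-derivatives, apply \eqref{eq:diff} to $w$, with $G=F-U_xw+\omega\,\pa_y^{-1}w_x$. The last two summands vanish at $y=0$. Thus $w_y$ is the tempered solution of
\[
Lw_y=\omega_y\,\pa_y^{-1}w_x-\omega_xw+F_y,\qquad(w_{yy}+F)|_{y=0}=0,\qquad w_y|_{t=0}=\pa_yw_\init .
\]
We have $[\pa_y^{-1}w_x]_0\lesssim\|Y^3w\|_5\lesssim I$ by Lemma \ref{lem:calc}(c), and $Y[\omega_x]_0\lesssim Y^2[\omega]_2\lesssim1+b$ by \eqref{eq:coef}. Therefore
\[
\big\|Y^{m+1}\big(\omega_y\,\pa_y^{-1}w_x-\omega_xw\big)\big\|_0\lesssim(1+b)\,I .
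\]
Lemma \ref{lem:scalar} gives $\tn{w_y}_{m+1,0}\lesssim I$. Hence $E_0(w)\le\cC I$ for $\cC$ large.

\emph{Step 3: proof of (ii).} We go through the construction backwards. By Lemma \ref{lem:calc}(b),(c), the function $\an{\pa_y^{-1}w_x}_7$ is bounded. So Lemma \ref{lem:scalar} provides $f$ such that
\[
Lf=\pa_y^{-1}w_x,\qquad f|_{y=0}=0,\qquad f|_{t=0}=0,\qquad\tn f_{-1,7}<\infty .
\]
By \eqref{eq:diff}, $g=f_y$ is the tempered solution of $(L-U_x)g=w_x-\omega f_x$ with $g_y|_{y=0}=0$ and $g|_{t=0}=0$. By \eqref{eq:coef}, $\|Y^{-1}\omega f_x\|_5\lesssim(1+b)\|Y^{-1}f\|_7$, so Lemma \ref{lem:scalar} gives $\tn g_{-1,5}<\infty$. The function $\lambda=w-\omega f$ is tempered, and by \eqref{eq:id1} and \eqref{eq:id2} the pair $(\lambda,g)$ solves \eqref{eq:system} with zero data. Step 1 with $\mu=0$ gives $\lambda=g=0$, and so $w=0$.
\end{proof}

\section{Nonlinear estimates}\label{sec:nonlinear}

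Since a loss in the index $s$ is allowed, the nonlinearity needs only a crude bound.

\begin{lemma}\label{lem:Q}
There is a constant $C_1$, independent of $T$ and of the radius, such that
\[
\sup_{[0,T]}\|Y^{m+1}Q(w)\|_{15}+\Big(\int_0^T\|Y^{m+1}\pa_yQ(w)\|_{15}^2\dd t\Big)^{1/2}\le C_1E_{20}(w)^2 .
\]
Moreover, $Q(w)$ vanishes at $y=0$ if $w$ does.
\end{lemma}

\begin{proof}
With $v=-\pa_y^{-1}w_x$, we have $Q(w)=ww_x+vw_y$ and $\pa_yQ(w)=ww_{xy}+vw_{yy}$. The last claim is then clear. Lemma \ref{lem:calc}(c),(d) and $m\ge3$ give $[v]_{15}+Y^2[w]_{15}\lesssim E_{20}(w)$. By Lemma \ref{lem:calc}(a),(b),
\[
\an{wh_x+vh_y}_{15}\lesssim E_{20}(w)\big(Y^{-1}\an h_{17}+\an{h_y}_{15}\big).
\]
Take $h=w$ and $h=w_y$, multiply by $Y^{m+1}$, and integrate.
\end{proof}

\section{Existence and uniqueness}\label{sec:final}

We now prove Theorem \ref{thm:main}. Fix $\delta>0$ with $\ee^{5\delta}\tau_1\le\tau_0$, and set
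\[
\delta_n=2^{-n}\delta,\qquad\sigma_0=\ee^{-\delta}\tau_0,\qquad\sigma_{n+1}=\ee^{-\delta_n}\sigma_n,\qquad q=2^{-20}.
\]

\medskip
\noindent\textbf{The scheme.} Start from $U_0=(1-\ee^{-y})U^E$. Define $U_{n+1}=U_n+w_n$, where
\begin{equation}\label{eq:newton}
\cL_{U_n}w_n=P-\cP(U_n),\qquad w_n|_{y=0}=0,\qquad w_n|_{t=0}=U_\init-U_n|_{t=0}.
\end{equation}
Only $w_0$ can have a nonzero initial value. By \eqref{eq:taylor},
\begin{equation}\label{eq:residual}
\cP(U_{n+1})=P+Q(w_n).
\end{equation}

\medskip
\noindent\textbf{Choice of the constants.} A direct computation gives
\[
\cP(U_0)=P+\ee^{-y}\big(U^E-U^E_t-YU^EU^E_x\big).
\]
By Lemma \ref{lem:calc}(e), the hypotheses of the theorem hold at radius $\sigma_0$ with any index in place of $r$. So there is $K_0\ge1$ with the following two properties, for every $T\le\min(1,T_0)$ and every radius at most $\sigma_0$. First, $U_0$ is $(K_0,b_0)$-controlled with $b_0\equiv K_0$. Second, the data of \eqref{eq:newton} for $n=0$ satisfy $I\le K_0$. Let $C_2$ be the constant of Lemma \ref{lem:calc}(e) for $p=20$, and put
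\[
M=C_2\delta^{-20}\cC(K_0)K_0,\qquad K=K_0+2M+2C_1M^2,\qquad\cC_*=\max\big(\cC(K_0),\cC(K)\big).
\]
Finally, choose $T\le\min(1,T_0)$ so small that
\begin{equation}\label{eq:T}
9\,\cC_*KT^{1/4}\le\delta,\qquad C_1C_2\,\cC_*\,\delta^{-20}M\sqrt T\le q^2 .
\end{equation}

\medskip
\noindent\textbf{The induction.} We construct solutions $w_n$ of \eqref{eq:newton} and functions $b_0\le b_1\le\cdots$ with the following properties:
\begin{enumerate}
\item[(A$_n$)] $U_n$ is $(K,b_n)$-controlled at the radius $\tau^{(n)}(t)=\sigma_n\exp\big(-\cC_*\int_0^tb_n^*\big)$;
\item[(B$_n$)] the value $\eps_n$ of $E_{20}(w_n)$ at the radius $\ee^{-\delta_n}\tau^{(n)}$ satisfies $\eps_n\le Mq^n$.
\end{enumerate}
By \eqref{eq:bstar} and \eqref{eq:T}, the bound $\|b_n\|_{L^2}\le K$ keeps both radii in $[\ee^{-4\delta}\tau_0,\sigma_0]$. Property (A$_0$) holds by the choice of $K_0$. Proposition \ref{prop:linear} with the constant $K_0$, followed by Lemma \ref{lem:calc}(e), gives $w_0$ and (B$_0$).

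Assume both properties up to rank $n$. With norms taken at the radius $\ee^{-\delta_n}\tau^{(n)}$, set
\[
b_{n+1}=b_n+\|Y^{m+1}\pa_y^2w_n\|_{15}+\|Y^{m+1}\pa_yQ(w_n)\|_{15}.
\]
By Lemma \ref{lem:Q},
\[
\|b_{n+1}\|_{L^2}\le K_0+\sum_{k\le n}(\eps_k+C_1\eps_k^2)\le K .
\]
Since $b_{n+1}\ge b_n$, we have $\tau^{(n+1)}\le\ee^{-\delta_n}\tau^{(n)}$, so all earlier bounds remain true at the radius $\tau^{(n+1)}$. In particular $\|Y^{m+1}\pa_yU_{n+1}\|_{15}\le K_0+2M\le K$. By \eqref{eq:residual}, the function $\cP(U_{n+1})$ has $y$-derivative $\pa_yQ(w_n)$ and boundary value $P$. We may assume that $K_0$ was also chosen to bound $[P]_7|_{y=0}$ at radius $\sigma_0$. This proves (A$_{n+1}$).

Proposition \ref{prop:linear} now provides $w_{n+1}$, with zero initial value and source $-Q(w_n)$. For these data, Lemma \ref{lem:Q} gives $I\le C_1\sqrt T\eps_n^2$. As $\delta_{n+1}^{-20}=\delta^{-20}q^{-n-1}$, Lemma \ref{lem:calc}(e) and \eqref{eq:T} yield
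\[
\eps_{n+1}\le C_2\,\delta^{-20}q^{-n-1}\,\cC_*\,C_1\sqrt T\,M^2q^{2n}\le Mq^{n+1},
\]
which is (B$_{n+1}$).

\medskip
\noindent\textbf{Passage to the limit.} By (B$_n$), the series $\sum w_n$ converges in the norm $E_{20}$ at the constant radius $\ee^{-4\delta}\tau_0$. By Lemma \ref{lem:Q}, $Q(w_n)\to0$. Letting $n\to\infty$ in \eqref{eq:residual}, we see that $U=U_0+\sum w_n$ satisfies $\cP(U)=P$. It also satisfies $U|_{y=0}=0$ and $U|_{t=0}=U_\init$. Moreover,
\[
U-U^E=-\ee^{-y}U^E+\sum_{n\ge0}w_n
\]
has finite $E_{20}$ norm at a radius larger than $\tau_1$. Lemma \ref{lem:calc}(e) gives \eqref{eq:class}, which includes the condition at $y=+\infty$.

\medskip
\noindent\textbf{Uniqueness.} Write two solutions satisfying \eqref{eq:class} as $U+w$ and $U-w$. By \eqref{eq:taylor}, $\cP(U)\pm\cL_Uw+Q(w)=P$, that is,
\[
\cL_Uw=0,\qquad\cP(U)=P-Q(w).
\]
At the constant radius $\tau_1/2$, both $E_{20}(w)$ and $E_{20}(U-U^E)$ are finite, by Lemma \ref{lem:calc}(e). Lemma \ref{lem:Q} then shows that $U$ is $(K',b)$-controlled on $[0,T]$ for some $K'$ and $b$. Choose $T'\in(0,T]$ with $9\,\cC(K')K'(T')^{1/4}\le\log2$. By \eqref{eq:bstar}, the radius
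\[
\tau(t)=\frac{\tau_1}2\exp\Big(-\cC(K')\int_0^tb^*\Big)
\]
stays in $[\tau_1/4,\tau_1/2]$ on $[0,T']$. Proposition \ref{prop:linear}(ii) gives $w=0$ on this interval. The same $K'$ serves on every subinterval of $[0,T]$, so finitely many repetitions give $w=0$ on $[0,T]$. The proof of Theorem \ref{thm:main} is complete. \qed

\end{document}
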